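\documentclass[11pt, leqno]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{times}
\usepackage{natbib}

\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\Ex}{\operatorname{\mathbb{E}}}
\renewcommand{\Pr}{\operatorname{\mathbb{P}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rbar}{\bar{\mathbb{R}}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\lelr}{\le_{\rm lr}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\up}{{\uparrow}}

\begin{document}

\title{On Likelihood Ratio Order and Total Positivity\\ in Arbitrary Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

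\begin{abstract}
D\"umbgen and M\"osching showed that a pair $(X,Y)$ of real random variables is totally positive of order two (TP2) precisely when the conditional law of $Y$ can be chosen to increase with $X$ in likelihood ratio order. For $X \in \R^p$ and $Y \in \R^q$ we determine exactly for which distributions of $X$ this equivalence holds. It holds for all of them if and only if $p = 1$ or $(p,q) = (2,1)$. For real $Y$, a weighted TP2 inequality is shown to be necessary and sufficient with no assumption on the distribution of $X$, which may take values in any standard Borel space with an analytic preorder. We also characterize the distributions of $X$ for which the order constraint yields TP2 conditional densities, is stable under weak convergence, or forces the conditional distributions to converge.
\end{abstract}

\section{Introduction}

Order constraints make it possible to estimate the conditional distribution of a response $Y$, given a covariate $X$, without assuming smoothness. For the usual stochastic order, \cite{HZG} do this for partially ordered covariates, and \cite{AZ} develop the corresponding population theory. For the stronger likelihood ratio order $\lelr$, \cite{MD} treat real covariates. Their approach is tied to the following two properties of the distribution $R = \LL(X,Y)$:
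\begin{description}
\item[Isotonic kernel:] There is a version $K(x)$ of $\LL(Y \,|\, X = x)$ such that $K(x) \lelr K(x')$ for all $x \le x'$.
\item[Total positivity of order two (TP2):] $\LL(Y \,|\, X \in A_1) \lelr \LL(Y \,|\, X \in A_2)$ for all Borel sets $A_1 \le A_2$ (element-wise) of positive probability.
\end{description}
The first property concerns objects which $R$ determines only up to null sets, while the second is a system of quadratic inequalities for $R$ itself. \citet[Theorem~13]{DM} proved that they are equivalent for every distribution on $\R \times \R$. Their construction of $K$ differentiates along intervals and relies on the total order of the real line.

Our first aim is to decide when the equivalence holds on $\R^p \times \R^q$. Theorem~\ref{Thm:Main} gives a necessary and sufficient geometric condition on the distribution of $X$, for all $p$ and $q$. It turns out that the theorem of D\"umbgen and M\"osching remains true without restriction for two covariates and a real response, and for one covariate and a vector response, but in no other case. For a real response it is true in every dimension if $X$ has a density with respect to some product measure.

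Our second aim is a characterization which needs no assumption on the distribution of $X$. For real $Y$, Theorem~\ref{Thm:General} shows that the right condition is obtained on replacing the ordered sets $A_1 \le A_2$ with stochastically ordered weights. Here $X$ may also be a sequence, a curve, a matrix or a probability measure. The results of \cite{DM} on conditional densities and on weak convergence are extended as well, each to the exact class of covariate distributions on $\R^p$ for which it is valid.

Earlier multivariate work concerns multivariate total positivity (MTP2); see \cite{KR} and \cite{Whitt} for densities, and \cite{MSt} and \cite{CMS} for general measures. Recently, \cite{FW} introduced an MTP2 property for conditional distribution functions, and \cite{Pr} gave a density-free version of it. All these properties force $X$ itself to be MTP2. Hence they cannot be necessary for an order constraint on the conditional distributions, which says nothing about the dependence among the covariates.

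Section~\ref{Sec:LR} collects what we need about the likelihood ratio order, in particular a lattice property which separates $q = 1$ from $q \ge 2$. The main results are stated in Section~\ref{Sec:Multi}, and Section~\ref{Sec:Proofs} contains the proofs.

\section{Likelihood ratio order}
\label{Sec:LR}

Let $\Rbar := [-\infty,\infty]$, and let $\PP_q$ be the set of probability measures on $\Rbar^q$. With the weak topology it is compact and metrizable. Vectors are ordered component-wise, and we write $\dn y := \{z : z \le y\}$ and $\up y := \{z : z \ge y\}$. A \textsl{box} is a set $[a,b] := \up a \cap \dn b$ with $a \le b$. For boxes $B = [a,b]$ and $B' = [a',b']$ let $B \wedge B' := [a \wedge a', b \wedge b']$ and $B \vee B' := [a \vee a', b \vee b']$. For $Q_1, Q_2 \in \PP_q$ we write $Q_1 \lelr Q_2$ if
\begin{equation}
\label{eq:LR}
	Q_1(B) Q_2(B') \ \le \ Q_1(B \wedge B') Q_2(B \vee B')
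	\quad\text{for all boxes} \ B, B' .
\end{equation}
This is the density-free form of the order of \cite{KR}; compare \cite{MSt}. A measure $Q$ is MTP2 if $Q \lelr Q$. Since \eqref{eq:LR} is linear in each measure, mixtures of two families are ordered whenever each member of the first family is below each member of the second.

On the real line, the usual likelihood ratio order is a partial order, and it is equivalent to
\begin{equation}
\label{eq:LR1}
	Q_1(B_2) Q_2(B_1) \ \le \ Q_1(B_1) Q_2(B_2)
	\quad\text{for all Borel sets} \ B_1 < B_2 .
\end{equation}
It suffices to check \eqref{eq:LR1} for $B_1 = (y_0,y_1]$ and $B_2 = (y_1,y_2]$ with endpoints in a dense set. These facts are Theorem~1 and Lemma~6 of \cite{DM}. We apply them to $\PP_1$ by means of an increasing homeomorphism $\phi : \Rbar \to [0,1]$.

\begin{Lemma}
\label{Lem:Basic}
\textbf{(a)} The relation $\lelr$ is a closed subset of $\PP_q \times \PP_q$.\\
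\textbf{(b)} If $Q_1 \lelr Q_2$, then $Q_1(\up y) \le Q_2(\up y)$ and $Q_1(\dn y) \ge Q_2(\dn y)$ for all $y$. The relation is antisymmetric, and every increasing or decreasing net in $\PP_q$ converges.\\
\textbf{(c)} If $Q([a,b]) = 1$, then $\delta_a \lelr Q \lelr \delta_b$.\\
\textbf{(d)} For $q = 1$, conditions \eqref{eq:LR} and \eqref{eq:LR1} are equivalent.
\end{Lemma}

\begin{Theorem}
\label{Thm:Lattice}
Every subset of $\PP_1$ has a least upper bound with respect to $\lelr$. Thus $\PP_1$ is a complete lattice.
\end{Theorem}

Lattice properties of stochastic orders have been studied by \cite{KeRo} and by \cite{MSc}, who also point out their typical failure in higher dimension. For strictly positive probability vectors, $\lelr$ is the component-wise order of the ratios of consecutive entries, so finite suprema obviously exist. We need arbitrary families of possibly singular measures. For $q \ge 2$, even interpolation between two pairs of MTP2 distributions may be impossible.

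\begin{Example}
\label{Ex:Gap}
Let $Q_1, \ldots, Q_4$ have weights at $(0,0), (1,0), (0,1), (1,1)$ proportional to
\[
	(1,2,1,2), \quad (2,1,2,4), \quad (1,2,4,8), \quad (1,2,1,8) ,
\]
respectively. Their mass functions $g_i$ are log-supermodular, and $g_j/g_i$ is isotonic for $i \le 2 < j$. Hence $g_i(y) g_j(y') \le g_i(y \wedge y') g_j(y \vee y')$ if $i = j$ or $i \le 2 < j$. By the four functions theorem of \cite{AD}, $Q_i \lelr Q_j$ in these cases.

There is no $M \in \PP_2$ with $Q_1, Q_2 \lelr M \lelr Q_3, Q_4$. Indeed, \eqref{eq:LR} for singletons shows that the weights of $M$ at the four points would satisfy
\[
	2 m_{00} \le m_{10}, \quad 4 m_{10} \le m_{11}, \quad
	m_{11} \le 2 m_{01}, \quad m_{01} \le m_{00} ,
\]
so $m_{00} = 0$. But Lemma~\ref{Lem:Basic}~(b) gives $M(\up 0) = 1$ and $M(\dn 0) > 0$, so $m_{00} > 0$. Appending zero coordinates yields the same example for every $q \ge 2$.
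\end{Example}

\section{Multivariate distributions}
\label{Sec:Multi}

Let $R = \LL(X,Y)$ have marginals $P = \LL(X)$ and $Q = \LL(Y)$. Here $Y \in \R^q$ and $X \in \XX$, where $\XX = \R^p$ except in Theorem~\ref{Thm:General}. A \textsl{kernel} of $R$ is a Borel map $K : \XX \to \PP_q$ with $R(A \times B) = \int_A K(x,B) \, P(\d x)$ for all Borel sets $A,B$. It is \textsl{isotonic on $G \subset \XX$} if $K(x) \lelr K(x')$ for all $x \le x'$ in $G$, including $x = x'$. It is \textsl{isotonic} if this holds with $G = \XX$. The property TP2 is defined as in the introduction.

Infinite values of the response serve only to define $K$ on all of $\XX$. If $K$ is isotonic and $P(\dn x), P(\up x) > 0$, then
\begin{equation}
\label{eq:Sandwich}
	\LL(Y \,|\, X \le x) \ \lelr \ K(x) \ \lelr \ \LL(Y \,|\, X \ge x) ,
\end{equation}
so $K(x,\R^q) = 1$ by Lemma~\ref{Lem:Basic}~(b). For $p = q = 1$ these points $x$ form the range on which \cite{DM} work. Their definition of TP2 uses sets $A_1 < A_2$. It agrees with ours, because real sets $A_1 \le A_2$ share at most one point and $\lelr$ is reflexive on $\PP_1$.

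\subsection{Conditional distributions and order constraints}

For $I \subset \{1,\ldots,p\}$ let $x_I := (x_i)_{i \in I}$ and $P_I := \LL(X_I)$. An \textsl{antichain} is a set in which no two different points are comparable.

\begin{Definition}[Sheets]
A \textsl{sheet} of $P$ is a set $F = \{x \in \R^p : x_I \in \Gamma\}$ with $P(F) > 0$, where $I \ne \emptyset$ and $\Gamma \subset \R^I$ is a Borel antichain containing no atom of $P_I$.
\end{Definition}

We consider three conditions on $P$.
\begin{description}
\item[(A)] Every sheet of $P$ becomes an antichain in $\R^p$ after removing a $P$-null set.
\item[(B)] $P$ has no sheet.
\item[(C)] For $P^{\otimes 4}$-almost all $(x^1,\ldots,x^4)$ with $x^1 \vee x^2 \le x^3 \wedge x^4$, the box $[x^1 \vee x^2, x^3 \wedge x^4]$ has positive probability.
\end{description}
Clearly (B) implies (A). Condition~(C) is a measure-theoretic form of the Riesz interpolation property.

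\begin{Theorem}[Likelihood ratio order]
\label{Thm:Main}
Every distribution with an isotonic kernel is TP2. For a distribution $P$ on $\R^p$ and $q \ge 1$, the following statements are equivalent:
\begin{description}
\item[(i)] Every TP2 distribution on $\R^p \times \R^q$ with first marginal $P$ has an isotonic kernel.
\item[(ii)] Every TP2 distribution on $\R^p \times \{0,1\}^q$ with first marginal $P$ has an isotonic kernel.
\item[(iii)] Either $q = 1$ and $P$ satisfies (A), or $q \ge 2$ and $P$ satisfies (B) and (C).
\end{description}
\end{Theorem}

The conditions are easy to verify in the standard cases.

\begin{Lemma}
\label{Lem:Designs}
If $P$ is absolutely continuous with respect to a product of $p$ $\sigma$-finite measures, then (B) holds. If $P$ is equivalent to such a product, or if $P$ is MTP2, then (B) and (C) hold.
\end{Lemma}

\begin{Corollary}
\label{Cor:Dimension}
TP2 is equivalent to the existence of an isotonic kernel for all distributions on $\R^p \times \R^q$ if and only if $p = 1$ or $(p,q) = (2,1)$.
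\end{Corollary}

\begin{Example}
\label{Ex:Designs}
Let $X = (U,-U,V)$ with independent $U$ and $V$, uniform on $[0,1]$ and $\{0,1\}$, respectively. Then $\{x_1 + x_2 = 0\}$ is a sheet. Every set of full measure contains $(u,-u,0)$ and $(u,-u,1)$ for almost all $u$, so (A) fails. Indeed, two independent copies of $X$ are almost surely incomparable, so $(X,Y)$ is TP2 for every $Y$, even for $Y = 1 - V$.

The uniform distribution on $\{(0,1), (1,0), (2,3), (3,2)\}$ satisfies (B) but not (C). If the conditional distributions at these points are $Q_1, \ldots, Q_4$ from Example~\ref{Ex:Gap}, then $R$ is TP2, but there is no admissible value for $K((1,1))$.
\end{Example}

We turn to criteria for arbitrary $P$. Let $\XX$ be a standard Borel space with a preorder $\le$ whose graph is analytic, for instance Borel, and let $Y$ be real. A \textsl{weight} is a Borel function $u : \XX \to [0,1]$, and we set $R(u \times B) := \Ex \bigl( u(X) 1_B(Y) \bigr)$. For a Borel set $C \subset \R$ we write $u_1 \preceq_C u_2$ if
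\[
	R(u_1 1_U \times C) R(u_2 \times C) \ \le \ R(u_1 \times C) R(u_2 1_U \times C)
\]
for all Borel upper sets $U \subset \XX$. In words, given that $Y \in C$, the covariate is stochastically smaller when weighted by $u_1$ than when weighted by $u_2$. This holds automatically for the indicators of sets $A_1 \le A_2$, since an upper set which meets $A_1$ contains $A_2$.

\begin{Theorem}[Arbitrary covariates]
\label{Thm:General}
For any distribution $R$ on $\XX \times \R$, the following statements are equivalent:
\begin{description}
\item[(i)] For all Borel sets $B_1 < B_2$ and all weights $u_1 \preceq_{B_1 \cup B_2} u_2$,
\begin{equation}
\label{eq:Weighted}
	R(u_1 \times B_2) R(u_2 \times B_1) \ \le \ R(u_1 \times B_1) R(u_2 \times B_2) .
\end{equation}
\item[(ii)] Statement (i) holds for all $B_1 = (y_0,y_1]$ and $B_2 = (y_1,y_2]$ with $y_0 < y_1 < y_2$ in some dense subset of $\R$.
\item[(iii)] $R$ has an isotonic kernel.
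\end{description}
\end{Theorem}

On $\R^p$ there is a second criterion, which also covers vector responses.

\begin{Theorem}
\label{Thm:Conditional}
Let $K$ be a kernel of an arbitrary distribution $R$ on $\R^p \times \R^q$. Then $K$ is isotonic on some Borel set of full measure if and only if for every $I \subset \{1,\ldots,p\}$, the distribution $\LL((X,Y) \,|\, X_I = w)$ is TP2 for $P_I$-almost all $w$. (For $I = \emptyset$ this distribution is $R$.) If $q = 1$, both properties are equivalent to the existence of an isotonic kernel.
\end{Theorem}

\begin{Remark}
For $q \ge 2$, a kernel which is isotonic on a set of full measure need not have an isotonic version, by Example~\ref{Ex:Designs}. If $P$ violates (B) or (C), we have no criterion for the individual distributions $R$ for which it does.
\end{Remark}

\subsection{Total positivity of the conditional densities}

Let $q = 1$. In analogy to the two boundaries of \cite{DM}, define isotonic functions on $\R^p$ by
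\begin{align*}
	s^+(x) \ &:= \ \min \{ y \in \Rbar : \Pr(X \le x, Y > y) = 0 \} , \\
	s^-(x) \ &:= \ \max \{ y \in \Rbar : \Pr(X \ge x, Y < y) = 0 \} ,
\end{align*}
and let $\XX_o := \{s^+ \le s^-\}$. The dichotomy in their Theorem~18 holds exactly under condition~(B).

\begin{Theorem}
\label{Thm:Density}
If $P$ has no sheet and $R$ is TP2, then $R$ has an isotonic kernel $K$ with the following properties:
\begin{description}
\item[(a)] $K(x) = \delta_{s^+(x)}$ for every $x \in \XX_o$.
\item[(b)] For every $x \notin \XX_o$, $K(x)$ has a bounded $Q$-density $h(x,\cdot)$ which vanishes outside $[s^-(x),s^+(x)]$. For all $x \le x'$ outside $\XX_o$ and all $y < y'$,
\[
	h(x,y') h(x',y) \ \le \ h(x,y) h(x',y') .
\]
\end{description}
If $P$ has a sheet, then some $R$ with first marginal $P$ has an isotonic kernel $K$ such that, with positive probability, $K(X)$ is nondegenerate and singular with respect to $Q$.
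\end{Theorem}

\subsection{Weak convergence}

\begin{Theorem}
\label{Thm:Closed}
The set of distributions on $\R^p \times \R$ which have first marginal $P$ and an isotonic kernel is closed under weak convergence if and only if $P$ satisfies (A).
\end{Theorem}

In particular, for $p \ge 3$ no property which passes to weak limits can characterize the existence of an isotonic kernel. Convergence of the conditional distributions is governed by the stronger condition~(B).

\begin{Theorem}
\label{Thm:Convergence}
Let distributions $R_n$ on $\R^p \times \R^q$ with first marginals $P_n$ and isotonic kernels $K_n$ converge weakly to $R$. Let $K$ be a kernel of $R$, and suppose that $P$ has no sheet.
\begin{description}
\item[(a)] If $P_n = P$ for all $n$, then $K_n(x) \to K(x)$ weakly for $P$-almost all $x$.
\item[(b)] If the univariate marginals of $P$ have no atoms, then for $P$-almost all $x$, $K_n(x^n) \to K(x)$ weakly along every sequence $x^n \to x$.
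\end{description}
For any $P$ with a sheet, the conclusion of (a) fails for some such sequence with $P_n = P$.
\end{Theorem}

\section{Proofs}
\label{Sec:Proofs}

\subsection{Isotonic extensions}

An isotonic map into a complete lattice can be extended by taking suprema, but the result need not be Borel. The next lemma takes care of this. We use Lusin's theorem that disjoint analytic sets are separated by a Borel set, and the Kuratowski--Ryll-Nardzewski theorem that a measurable map into the nonempty closed subsets of a Polish space has a Borel selector \citep[Theorems 14.7 and 12.13]{Kechris}. The repeated separation below follows the usual reflection arguments of descriptive set theory.

\begin{Lemma}
\label{Lem:Extension}
Let $\XX$ be a standard Borel space with an analytic preorder, and let $\Lambda$ be a compact metrizable space which is a complete lattice under a closed partial order. Then every isotonic Borel map $K$ from a Borel set $G \subset \XX$ to $\Lambda$ has an isotonic Borel extension to $\XX$.
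\end{Lemma}

\begin{proof}[\bf Proof of Lemma~\ref{Lem:Extension}]
\textbf{Step 1.} Let $\mathcal{A}, \mathcal{B} \subset \XX \times \Lambda$ be analytic sets whose sections satisfy $\mathcal{A}_x \le \mathcal{B}_x$ for all $x$. We claim that there is a Borel map $T : \XX \to \Lambda$ with $\mathcal{A}_x \le T(x) \le \mathcal{B}_x$ for all $x$.

Let $(O_k)_k$ be a countable base of $\Lambda$. Let $E_k$ be the set of all $x$ such that some point of $\mathcal{A}_x$ is below no point of the closure $\bar{O}_k$, or some point of $\mathcal{B}_x$ is above no point of $\bar{O}_k$. The points below (or above) some point of the compact set $\bar{O}_k$ form a closed set, so $E_k$ is analytic. As the order is closed,
\[
	\Phi(x) \ := \ \Lambda \setminus \bigcup_{k \colon x \in E_k} O_k
\]
equals $\{\lambda : \mathcal{A}_x \le \lambda \le \mathcal{B}_x\}$. It contains $\sup \mathcal{A}_x$ and is thus nonempty.

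We enlarge $E_1, E_2, \ldots$ successively to Borel sets, keeping all $\Phi(x)$ nonempty. At stage $k$, let $H_k$ be the union of the current sets $\bigcap_{j \in J} E_j$ over all finite $J \not\ni k$ with $O_k \cup \bigcup_{j \in J} O_j = \Lambda$. This set is analytic and disjoint from $E_k$. Replace $E_k$ with a Borel superset disjoint from $H_k$. If some $\Phi(x)$ were now empty, compactness would give $x \in E_k \cap H_k$. By compactness again, all $\Phi(x)$ are still nonempty when all stages are completed.

For compact $C \subset \Lambda$, the set $\{x : \Phi(x) \cap C = \emptyset\}$ is now Borel, being the union of $\bigcap_{j \in J} E_j$ over the finite covers $(O_j)_{j \in J}$ of $C$. Open sets are $\sigma$-compact, so $\Phi$ is measurable and has a Borel selector $T$.

\textbf{Step 2.} Let $\mathcal{B} := \{(x,K(w)) : w \in G, x \le w\}$. Let $T_0 := K$ on $G$ and $T_0 := \min \Lambda$ elsewhere. Then $T_0(x) \le \mathcal{B}_x$ for all $x$. Given a Borel map $T_n$ with this property, the analytic set $\mathcal{A} := \{(x,T_n(w)) : w \le x\}$ satisfies $\mathcal{A}_x \le \mathcal{B}_x$, because $\mathcal{B}_x \subset \mathcal{B}_w$ for $w \le x$. Step~1 yields a Borel map $T_{n+1}$ with
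\[
	T_n(w) \ \le \ T_{n+1}(x) \ \le \ \mathcal{B}_x
	\quad\text{whenever} \ w \le x .
\]
The sequence $(T_n(x))_n$ increases. Any two of its limit points are below each other, so it converges. The limit is Borel and isotonic in $x$. For $x \in G$ we have $K(x) \le T_n(x) \le K(x)$ for all $n$.
\end{proof}

\subsection{Proofs for Section~\ref{Sec:LR}}

\begin{proof}[\bf Proof of Lemma~\ref{Lem:Basic}]
(a) Identify $\Rbar$ with $[0,1]$, and let $B^\varepsilon$ be the closed $\varepsilon$-neighborhood of a box $B$ in the maximum norm. This operation commutes with $\wedge$ and $\vee$. If $Q_{1n} \lelr Q_{2n}$ and $Q_{jn} \to Q_j$, then the portmanteau theorem gives
\[
	Q_1(B) Q_2(B') \ \le \ \liminf_n Q_{1n}(B^\varepsilon) Q_{2n}(B'^{\varepsilon})
	\ \le \ Q_1((B \wedge B')^\varepsilon) Q_2((B \vee B')^\varepsilon) .
\]
Now let $\varepsilon \to 0$.

(b) Apply \eqref{eq:LR} with $(B,B') = (\up y, \Rbar^q)$ and with $(B,B') = (\Rbar^q, \dn y)$. Let $\mathcal{F}$ be the countable set of functions $f(y) = \prod_i \phi(y_i)^{k_i}$ with integers $k_i \ge 0$. Each is a mixture of indicators of sets $\up y$, so $Q_1 \lelr Q_2$ implies $\int f \, \d Q_1 \le \int f \, \d Q_2$. The remaining claims follow, because the span of $\mathcal{F}$ is dense in $C(\Rbar^q)$.

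(c) If $a \in B$ and $y \in B' \cap \up a$, then $a = a \wedge y \in B \wedge B'$ and $y = a \vee y \in B \vee B'$. This gives $\delta_a \lelr Q$. The other inequality is symmetric.

(d) Inequality \eqref{eq:LR} for disjoint closed intervals yields \eqref{eq:LR1} for adjacent half-open intervals by approximation, which suffices. Conversely, assume \eqref{eq:LR1}. The case of disjoint $B, B'$ is immediate. Otherwise $B \cup B'$ consists of pieces $C_1 < C_2 < C_3$ with $C_2 = B \cap B'$, where each of $C_1, C_3$ is empty or lies in exactly one of $B, B'$. Moreover, $B \wedge B' = C_1 \cup C_2$ and $B \vee B' = C_2 \cup C_3$. Expand the left-hand side of \eqref{eq:LR} and bound each term $Q_1(C_i) Q_2(C_j)$ by $Q_1(C_{i \wedge j}) Q_2(C_{i \vee j})$. These bounds are distinct terms in the expansion of the right-hand side.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{Thm:Lattice}]
\textbf{Step 1.} Consider probability vectors on $\{1,\ldots,m\}$, where $v \lelr u$ means that $v_j u_i \le v_i u_j$ for all $i < j$. Let $\mathcal{V}$ be a set of such vectors and $\mathcal{U}$ the set of its upper bounds. Then $\mathcal{U}$ is convex and contains $\delta_m$. Hence some $u^* \in \mathcal{U}$ has a support $T = \{i_1 < \cdots < i_k\}$ which contains the supports of all $u \in \mathcal{U}$.

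For $v \in \mathcal{V}$, $i \in T$ and $j > i$ we have $v_j \le v_i u_j^*/u_i^*$. In particular, $v_j = 0$ if $j \notin T$. Also, for $l < k$ there is a smallest $r_l \in [0,\infty)$ with $v_{i_{l+1}} \le r_l v_{i_l}$ for all $v \in \mathcal{V}$. By minimality, $u_{i_{l+1}} \ge r_l u_{i_l}$ for all $u \in \mathcal{U}$. Let $s$ be the probability vector which vanishes outside $T$ and satisfies $s_{i_{l+1}} = r_l s_{i_l}$ for all $l < k$. If $i = i_a < j = i_b$ and $r := r_a \cdots r_{b-1}$, then
\[
	v_j \le r v_i , \qquad s_j = r s_i , \qquad u_j \ge r u_i .
\]
Thus $v_j s_i \le v_i s_j$ and $s_j u_i \le s_i u_j$. If $i < j$ are not both in $T$, the left-hand sides of these two inequalities vanish. Hence $s$ is the least upper bound of $\mathcal{V}$.

\textbf{Step 2.} Identify $\Rbar$ with $[0,1]$ and let $\mathcal{V} \subset \PP_1$. Let $V^{(n)}$ be the image of a measure $V$ under $y \mapsto \lceil n y \rceil / n$. By \eqref{eq:LR1} this operation preserves $\lelr$, and $V^{(n)} \to V$. Step~1 yields measures $S_n$ with $V^{(n)} \lelr S_n \lelr U^{(n)}$ for all $V \in \mathcal{V}$ and all upper bounds $U$ of $\mathcal{V}$. By Lemma~\ref{Lem:Basic}~(a), any limit point of $(S_n)_n$ is a least upper bound of $\mathcal{V}$.
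\end{proof}

\subsection{Proofs for Section~\ref{Sec:Multi}}

Let $D := D_1 \times \cdots \times D_p$, where $D_i$ consists of the rationals and the atoms of $\LL(X_i)$. Almost surely, independent copies of $X$ can share a coordinate only at such an atom. Hence almost every pair $x \le x'$ is separated by a point $z$ of the countable set $D$, in the sense that $x \le z \le x'$. The same holds for $x^1 \vee x^2 \le x^3 \wedge x^4$ and almost every quadruple.

\begin{Lemma}
\label{Lem:AE}
Let $K$ be any kernel of $R$. Then $R$ is TP2 if and only if $K(x) \lelr K(x')$ for $P \otimes P$-almost all pairs with $x \le x'$.
\end{Lemma}

\begin{proof}[\bf Proof of Lemma~\ref{Lem:AE}]
Sufficiency follows by integration. Conversely, let $R$ be TP2, fix boxes $B, B'$ and put
\[
	\Delta(x,x') \ := \ K(x, B \wedge B') K(x', B \vee B') - K(x,B) K(x',B') .
\]
For $z \in D$, the integral of $\Delta$ over each Borel rectangle in $\dn z \times \up z$ is nonnegative. By a monotone class argument, $\Delta \ge 0$ almost everywhere on $\dn z \times \up z$, and thus for almost all pairs $x \le x'$. By approximation from outside, it suffices to consider the countably many boxes whose corners have rational or infinite coordinates.
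\end{proof}

Thus TP2 allows an exceptional set of pairs which is null for $P \otimes P$, whereas we need one which disappears when a null set of points is removed. This distinction is familiar from the marginally null sets of \cite{Arveson}. The next lemma shows that on $\R^p$ the difference is confined to sheets. Let
\[
	\kappa(A_1,A_2) \ := \ (P \otimes P) \{ (x,x') \in A_1 \times A_2 : x \le x' \} .
\]
Comparable points $x, x'$ of a sheet $F = \{x_I \in \Gamma\}$ satisfy $x_I = x_I'$. As $\Gamma$ contains no atom, $\kappa(F,F) = 0$.

\begin{Lemma}
\label{Lem:Cover}
Let $A_1, A_2 \subset \R^p$ be Borel sets with $\kappa(A_1,A_2) = 0$. Then there are a Borel null set $N$ and a countable family of sheets such that any points $x \in A_1 \setminus N$ and $x' \in A_2 \setminus N$ with $x \le x'$, equal or not, lie in a common sheet of this family.
\end{Lemma}

\begin{proof}[\bf Proof of Lemma~\ref{Lem:Cover}]
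We use induction on $p$. For $I \subsetneq \{1,\ldots,p\}$ and rational $c = (c_j)_{j \notin I}$ let
\begin{equation}
\label{eq:Split}
\begin{aligned}
	A_1^{I,c} \ &:= \ \{x \in A_1 : x_j < c_j \ \text{for all} \ j \notin I\} , \\
	A_2^{I,c} \ &:= \ \{x \in A_2 : x_j > c_j \ \text{for all} \ j \notin I\} .
\end{aligned}
\end{equation}
Every pair of different points $x \le x'$ in $A_1 \times A_2$ satisfies $x_I = x_I'$ and lies in $A_1^{I,c} \times A_2^{I,c}$ for one of these countably many $(I,c)$. We treat each $(I,c)$ in turn.

If $I = \emptyset$, then $A_1^{I,c} \le A_2^{I,c}$. So one of these sets is null, and we add it to $N$. This is the only case if $p = 1$.

If $I \ne \emptyset$, let $f_k$ be a Borel density of $\Pr(X \in A_k^{I,c}, X_I \in \cdot)$ with respect to $P_I$, for $k = 1,2$. Add the null sets $\{x \in A_k^{I,c} : f_k(x_I) = 0\}$ to $N$. For the remaining pairs, the common point $x_I = x_I'$ lies in $H := \{f_1 f_2 > 0\}$. Moreover,
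\[
	\iint 1_{[w \le w']} f_1(w) f_2(w') \, P_I(\d w) P_I(\d w')
	\ = \ \kappa(A_1^{I,c}, A_2^{I,c}) \ = \ 0 .
\]
Hence the induction hypothesis applies to $P_I$ and the pair $(H,H)$. Used for equal points, it shows that $H$ is covered by a $P_I$-null set and countably many sheets of $P_I$. Their preimages under $x \mapsto x_I$ are a $P$-null set and sheets of $P$. We add them to $N$ and to the family, respectively. This settles all pairs of different points.

Finally, remove $N$ and all sheets chosen so far from $A_1 \cap A_2$. By what we have shown, the remainder is an antichain. It contains no atom, because $\kappa(A_1,A_2) = 0$. So it is either null or itself a sheet, and adding it to $N$ or to the family settles the pairs of equal points.
\end{proof}

\begin{Lemma}
\label{Lem:Approach}
Suppose that $P$ has no sheet.\\
\textbf{(a)} For every Borel set $A$, almost all $x \in A$ satisfy $P(A \cap \dn x) > 0$ and $P(A \cap \up x) > 0$.\\
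\textbf{(b)} For almost all quadruples with $x^1 \vee x^2 \le x^3 \wedge x^4$ there is a point $z$ in between such that $[x^1,z]$, $[x^2,z]$, $[z,x^3]$ and $[z,x^4]$ have positive probability.
\end{Lemma}

\begin{proof}[\bf Proof of Lemma~\ref{Lem:Approach}]
By Fubini's theorem, $A' := \{x \in A : P(A \cap \dn x) = 0\}$ satisfies $\kappa(A',A') = 0$. By Lemma~\ref{Lem:Cover} it is a null set. The same argument applies to $\up x$. For (b), apply (a) to the sets $\dn z$ and $\up z$ with $z \in D$.
\end{proof}

Conversely, on a sheet the kernel can be prescribed freely.

\begin{Lemma}
\label{Lem:Free}
Let $F$ be a sheet, $[a,b] \subset \R^q$ a box, and $M : F \to \PP_q$ a Borel map with $M(x,[a,b]) = 1$ for all $x$. There is a TP2 distribution with first marginal $P$ whose kernel equals $M$ almost everywhere on $F$. Outside $F$ the kernel takes the values $\delta_a, \delta_b$ and does not depend on $M$. If $M$ is isotonic on $F$, the kernel is isotonic.
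\end{Lemma}

\begin{proof}[\bf Proof of Lemma~\ref{Lem:Free}]
Removing a null set, we may assume that $F = \{x_I \in \Gamma\}$ with $\Gamma$ $\sigma$-compact. Then $U := \{x : x_I \ge \gamma \ \text{for some} \ \gamma \in \Gamma\}$ is a Borel upper set. Since $\Gamma$ is an antichain, $U \setminus F$ is an upper set too. Let $K := \delta_a$ outside $U$, $K := M$ on $F$, and $K := \delta_b$ on $U \setminus F$. If $x \le x'$ are not both in $F$, then $x \notin U$ or $x' \in U \setminus F$, so $K(x) \lelr K(x')$ by Lemma~\ref{Lem:Basic}~(c). The claims follow from $\kappa(F,F) = 0$ and Lemma~\ref{Lem:AE}.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{Thm:Main}]
The first claim follows from Lemma~\ref{Lem:AE}, and (i) trivially implies (ii). Steps 1 and 2 show that (iii) implies (i), and Steps 3 and 4 show that (ii) implies (iii).

\textbf{Step 1.} Let $R$ be TP2 with kernel $K$. By Lemma~\ref{Lem:Basic}~(a), the complement of $\lelr$ is a countable union of open rectangles $O \times O'$. For each of them, $\kappa(K^{-1}(O), K^{-1}(O')) = 0$ by Lemma~\ref{Lem:AE}. Lemma~\ref{Lem:Cover} yields a Borel set $G$ of full measure and countably many sheets such that any $x \le x'$ in $G$ satisfy $K(x) \lelr K(x')$ or lie in a common one of these sheets.

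Under (B), $K$ is therefore isotonic on $G$. Under (A) we may shrink $G$ so that it meets each of these sheets in an antichain. Then exceptions require $x = x'$, and for $q = 1$ there are none. In that case Theorem~\ref{Thm:Lattice} and Lemma~\ref{Lem:Extension} provide an isotonic kernel.

\textbf{Step 2.} Let $q \ge 2$ and assume (B) and (C), so that $K$ is isotonic on $G$. There is a set $S = \{s^1, s^2, \ldots\} \subset G$ with the following properties:
\begin{itemize}
\item If $s, s', t, t' \in S$ and $\{s,s'\} \le \{t,t'\}$, then $\{s,s'\} \le r \le \{t,t'\}$ for some $r \in S$.
\item For almost all $x$, $K(x)$ is in the closure of $K(S \cap \dn x)$ and in that of $K(S \cap \up x)$.
\end{itemize}
Indeed, an infinite independent sample from $P$ has both properties almost surely. For the first, if the four points have different indices, the box between them has positive probability by (C), so it contains a later sample point. If two indices coincide, the repeated point serves as $r$. For the second, apply Lemma~\ref{Lem:Approach}~(a) to $A = K^{-1}(O)$ with $O$ in a countable base of $\PP_q$. For almost every $x \in A$, the sample almost surely hits $A \cap \dn x$ and $A \cap \up x$. Now use Fubini's theorem.

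For finite, nonempty $E \subset S$ let $U(E) := \{t \in S : E \le t\}$. This set is directed downwards, by induction on the size of $E$. For a singleton this is clear. Otherwise take $t, t' \in U(E)$ and $s \in E$, choose $r \in U(E \setminus \{s\})$ below $t$ and $t'$, and interpolate between $\{r,s\}$ and $\{t,t'\}$.

If $U(E) \ne \emptyset$, the decreasing net $(K(t))_{t \in U(E)}$ has a limit $L(E)$ by Lemma~\ref{Lem:Basic}~(b). If $U(E) = \emptyset$, let $L(E)$ be the point mass at $(\infty,\ldots,\infty)$. Let $L(\emptyset)$ be the point mass at $(-\infty,\ldots,-\infty)$, and put $U(\emptyset) := S$. By Lemma~\ref{Lem:Basic}~(a) and (c),
\begin{equation}
\label{eq:LE}
	K(s) \lelr L(E) \ \ \text{for} \ s \in E ,
	\qquad
	L(E) \lelr K(t) \ \ \text{for} \ t \in U(E) .
\end{equation}
Moreover, $L(E) \lelr L(E')$ whenever $E \subset E'$, including $E = E'$. This is trivial if $E$ or $U(E')$ is empty. Otherwise it follows from \eqref{eq:LE} on taking the limit along $U(E') \subset U(E)$. Consequently,
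\[
	\tilde{K}(x) \ := \ \lim_{n \to \infty} L \bigl( \{s^1,\ldots,s^n\} \cap \dn x \bigr)
\]
exists for every $x \in \R^p$. It is Borel and isotonic, being a limit of such maps. By \eqref{eq:LE}, $K(s) \lelr \tilde{K}(x) \lelr K(t)$ for $s, t \in S$ with $s \le x \le t$. The second property of $S$ now gives $K(x) \lelr \tilde{K}(x) \lelr K(x)$ for almost all $x$. By antisymmetry, $\tilde{K}$ is a kernel of $R$.

\textbf{Step 3.} Suppose that a sheet $F$ violates (A). Then there are an index $j$ and a rational $c$ such that
\begin{equation}
\label{eq:Essential}
	\text{every set of full measure contains points} \ x \le x' \ \text{of} \ F \ \text{with} \ x_j \le c < x_j' .
\end{equation}
Otherwise, removing one null set for each $(j,c)$ would turn $F$ into an antichain. Apply Lemma~\ref{Lem:Free} with $[a,b] = [0,1]$, and with $M(x) = \delta_1$ for $x_j \le c$ and $M(x) = \delta_0$ for $x_j > c$. By \eqref{eq:Essential}, the resulting TP2 distribution has no isotonic kernel. So (ii) implies (A) if $q = 1$.

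\textbf{Step 4.} Let $q \ge 2$, and let $\mathbf{0}$ and $\mathbf{1}$ be the extreme corners of $\{0,1\}^q$. If $P$ has a sheet, apply Lemma~\ref{Lem:Free} with $[a,b] = [\mathbf{0},\mathbf{1}]$ and $M(x)$ uniform on the first two unit vectors. As $M(x) \lelr M(x)$ is false, there is no isotonic kernel.

Now suppose that (B) holds and (C) fails. Choose $x^1, \ldots, x^4$ and $z$ as in Lemma~\ref{Lem:Approach}~(b) such that $W := [x^1 \vee x^2, x^3 \wedge x^4]$ is a null set. With the measures of Example~\ref{Ex:Gap}, define $K$ outside $W$ as follows:
\begin{itemize}
\item For $x \not\ge x^1 \vee x^2$, let $K(x)$ be $Q_1$ if $x \ge x^1$, $Q_2$ if $x \ge x^2$, and $\delta_{\mathbf{0}}$ otherwise.
\item For $x \ge x^1 \vee x^2$, let $K(x)$ be $Q_3$ if $x \le x^3$, $Q_4$ if $x \le x^4$, and $\delta_{\mathbf{1}}$ otherwise.
\end{itemize}
This map is well-defined and isotonic outside $W$, so together with $P$ it defines a TP2 distribution. It equals $Q_1, \ldots, Q_4$ almost everywhere on the boxes $[x^1,z]$, $[x^2,z]$, $[z,x^3]$, $[z,x^4]$, respectively, and these have positive probability. An isotonic kernel $\tilde{K}$ would therefore satisfy $Q_1, Q_2 \lelr \tilde{K}(z) \lelr Q_3, Q_4$, contradicting Example~\ref{Ex:Gap}.
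\end{proof}

\begin{proof}[\bf Proof of Lemma~\ref{Lem:Designs}]
Let $P \ll \nu_1 \otimes \cdots \otimes \nu_p$. A Borel antichain $\Gamma \subset \R^I$ meets each axis-parallel line at most once. By Fubini's theorem, the points of $\Gamma$ whose $i$th coordinate is not an atom of $\nu_i$ form a $P_I$-null set, for each $i \in I$. Only countably many points remain. So $P_I(\Gamma) = 0$ unless $\Gamma$ contains an atom, and (B) holds.

Next let $P$ be MTP2, and suppose that $F$ is a sheet. By martingale convergence, $P(F \,|\, W) > 1 - 2^{-p-1}$ for some dyadic cube $W$. Since $\kappa(F,F) = 0$, independent vectors $Z, Z'$ with distribution $P(\cdot \,|\, W)$ satisfy $\Pr(Z \le Z') < 2^{-p}$. Round them down to points $Z^n, Z'^n$ of the grid $2^{-n} \mathbb{Z}^p$. Inequality \eqref{eq:LR} extends to half-open cubes by approximation, so $(-Z^n, Z'^n)$ has a log-supermodular mass function on a finite grid. The $p$ events $[Z_i^n \le Z_i'^n]$ are increasing in this vector and have probability at least $1/2$. By the inequality of \cite{FKG}, increasing events are positively correlated, whence $\Pr(Z^n \le Z'^n) \ge 2^{-p}$. Letting $n \to \infty$ gives $\Pr(Z \le Z') \ge 2^{-p}$, a contradiction.

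As to (C), let $[x^1,z]$ and $[x^2,z]$ have positive probability. Then so has $[x^1 \vee x^2, z]$. This is clear if $P$ is equivalent to a product measure, and it follows from \eqref{eq:LR} if $P$ is MTP2. Now apply Lemma~\ref{Lem:Approach}~(b).
\end{proof}

\begin{proof}[\bf Proof of Corollary~\ref{Cor:Dimension}]
For $p = 1$, (B) and (C) hold by Lemma~\ref{Lem:Designs}. An antichain in $\R$ has at most one point, so a sheet requires $|I| \ge 2$. For $p = 2$ every sheet is thus an antichain, and (A) holds. By Example~\ref{Ex:Designs}, with zero coordinates appended, (A) can fail for all $p \ge 3$ and (C) for all $p \ge 2$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{Thm:General}]
Let $K$ be a kernel of $R$. For Borel sets $B_1 < B_2$ put $C := B_1 \cup B_2$ and $\mu := R(\cdot \times C)$. This measure is concentrated on $H := \{K(\cdot,C) > 0\}$ and equivalent to $P$ there. On $H$ let $\rho := K(\cdot,B_2)/K(\cdot,C)$. The inequality
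\begin{equation}
\label{eq:Det}
	K(x,B_2) K(x',B_1) \ \le \ K(x,B_1) K(x',B_2)
\end{equation}
is trivial unless $x, x' \in H$, and then it means that $\rho(x) \le \rho(x')$. Likewise, \eqref{eq:Weighted} is trivial unless both measures $u_k \mu$ are nonzero. If they are, let $\mu_k$ be their normalizations. Then \eqref{eq:Weighted} means that $\int \rho \, \d\mu_1 \le \int \rho \, \d\mu_2$, and $u_1 \preceq_C u_2$ means that $\mu_1(U) \le \mu_2(U)$ for all Borel upper sets $U$.

If $K$ is isotonic, then $\rho$ is isotonic on $H$. By Lemma~\ref{Lem:Extension} with $\Lambda = [0,1]$, it extends to an isotonic Borel function on $\XX$. Integrating $\mu_1(\rho > t) \le \mu_2(\rho > t)$ over $t \in [0,1]$ shows that (iii) implies (i). Clearly (i) implies (ii).

Now assume (ii). We may take the dense set to be countable and all $K(x)$ to be concentrated on $\R$. Fix $B_1, B_2$ as in (ii). We use the cone duality which underlies isotonic regression, compare \cite{Brunk}. Suppose that $\rho$ is not in the $L^1(\mu)$-closure of the convex cone of bounded isotonic Borel functions. By the Hahn--Banach theorem there is a Borel function $w : \XX \to [-1,1]$ with
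\[
	\int w \rho \, \d\mu \ < \ 0 \ \le \ \int w f \, \d\mu
\]
for all $f$ in the cone. Taking $f = \pm 1$ gives $\int w^- \d\mu = \int w^+ \d\mu > 0$, and taking $f = 1_U$ gives $w^- \preceq_C w^+$. But these weights violate \eqref{eq:Weighted}.

Hence $\rho$ is a $\mu$-almost everywhere limit of isotonic functions. So \eqref{eq:Det} holds for all $x \le x'$ outside a $P$-null set. Discarding these null sets for the countably many pairs $(B_1,B_2)$, we find that $K$ is isotonic on a Borel set of full measure. Theorem~\ref{Thm:Lattice} and Lemma~\ref{Lem:Extension} yield (iii).
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{Thm:Conditional}]
For almost all $w$, the distribution $P^w := \LL(X \,|\, X_I = w)$ is concentrated on $\{x_I = w\}$, and $K$ is a kernel of $\LL((X,Y) \,|\, X_I = w)$. If $K$ is isotonic on a set $G$ of full measure, then $P^w(G) = 1$ for almost all $w$, and Lemma~\ref{Lem:AE} gives TP2.

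Conversely, let $O \times O'$ be one of countably many open rectangles whose union is the complement of $\lelr$. Put $A_1 := K^{-1}(O)$ and $A_2 := K^{-1}(O')$, and define $A_k^{I,c}$ by \eqref{eq:Split}, now also for $I = \{1,\ldots,p\}$. Let $f_k(w) := P^w(A_k^{I,c})$. Within $\{x_I = w\}$, the set $A_1^{I,c}$ lies below $A_2^{I,c}$. So Lemma~\ref{Lem:AE} gives $f_1(w) f_2(w) = 0$ for almost all $w$. Remove the null sets $\{x : f_1(x_I) f_2(x_I) > 0\}$ and $\{x \in A_k^{I,c} : f_k(x_I) = 0\}$. Then no pair in $A_1^{I,c} \times A_2^{I,c}$ with $x_I = x_I'$ remains. Doing this for all $(O,O',I,c)$ leaves a set on which $K$ is isotonic. The last claim follows from Theorem~\ref{Thm:Lattice} and Lemma~\ref{Lem:Extension}.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{Thm:Density}]
Let $K$ be an isotonic kernel, which exists by Theorem~\ref{Thm:Main}. Following \cite{DM}, we truncate it to $J(x) := \{y : s^-(x) \le y \le s^+(x)\}$.

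For rational $y$, Lemma~\ref{Lem:Approach}~(a) applied to $A = \{K(\cdot,(y,\infty]) > 0\}$ shows that $s^+ > y$ almost everywhere on $A$. Together with the symmetric statement for $s^-$, this yields $K(x,J(x)) = 1$ for almost all $x$.

Fix any $x \notin \XX_o$ and a number $y_o \in (s^-(x),s^+(x))$. Then $\alpha := \Pr(X \le x, Y > y_o)$ and $\beta := \Pr(X \ge x, Y < y_o)$ are positive, and both outer measures in \eqref{eq:Sandwich} give positive mass to $J(x)$. If $K(x,J(x))$ were zero, then \eqref{eq:LR1} and \eqref{eq:Sandwich} would show that $K(x)$ has no mass below or above $J(x)$ either. Hence we may define
\[
	\tilde{K}(x) \ := \ \begin{cases}
		K(x, \cdot \cap J(x)) / K(x,J(x)) & \text{if} \ x \notin \XX_o , \\
		\delta_{s^+(x)} & \text{if} \ x \in \XX_o .
	\end{cases}
\]
This Borel map equals $K$ almost everywhere.

To see that it is isotonic, let $x \le x'$. If $x \in \XX_o$, then $\tilde{K}(x')$ is concentrated on $[s^+(x),\infty]$. If $x' \in \XX_o$, then $\tilde{K}(x)$ is concentrated on $[-\infty,s^+(x')]$. In both cases Lemma~\ref{Lem:Basic}~(c) applies. In the remaining case take Borel sets $B_1 < B_2$. We may assume that $B_1' := B_1 \cap J(x')$ and $B_2' := B_2 \cap J(x)$ are nonempty. Then $B_1' \subset J(x)$ and $B_2' \subset J(x')$. So \eqref{eq:Det} for $K$ and $B_1', B_2'$ implies \eqref{eq:Det} for $\tilde{K}$ and $B_1, B_2$.

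For $x \notin \XX_o$, \eqref{eq:LR1} and \eqref{eq:Sandwich} now give $\tilde{K}(x,B) \le Q(B)/\alpha$ for $B \subset [-\infty,y_o]$, and $\tilde{K}(x,B) \le Q(B)/\beta$ for $B \subset [y_o,\infty]$. Let $C_n(y)$ be the dyadic interval of length $2^{-n}$ containing $y$, and put
\[
	h_n(x,y) \ := \ \tilde{K}(x,C_n(y)) / Q(C_n(y)) ,
	\qquad h \ := \ \limsup_n h_n ,
\]
with $0/0 := 0$. Then $h(x,\cdot)$ is bounded and vanishes outside $J(x)$. By martingale convergence it is a density of $\tilde{K}(x)$. For $x \le x'$, $y < y'$ and all sufficiently large $m$ and $n$,
\[
	h_n(x,y') h_m(x',y) \ \le \ h_m(x,y) h_n(x',y') .
\]
Taking the upper limit first in $n$ and then in $m$ proves (b).

If $F = \{x_I \in \Gamma\}$ is a sheet, take a Borel injection $\tau : \Gamma \to (0,1)$. Apply Lemma~\ref{Lem:Free} with $[a,b] = [0,2]$ and $M(x) = (\delta_{\tau(x_I)} + \delta_{1 + \tau(x_I)})/2$. This map is isotonic on $F$, because it takes equal values at comparable points. The resulting $Q$ has no atom in $(0,2)$, so each $M(x)$ is singular with respect to $Q$.
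\end{proof}

In the last two proofs we use two simple facts. First, if $R_n \to R$ weakly and all first marginals equal $P$, then
\begin{equation}
\label{eq:Stable}
	R_n(A \times \cdot) \ \to \ R(A \times \cdot)
	\quad\text{weakly, for every Borel set} \ A ,
\end{equation}
as one sees by approximating $1_A$ in $L^1(P)$ with bounded continuous functions. Second, let $F = \{x_I \in \Gamma\}$ be a sheet. Since $P_I(\cdot \,|\, \Gamma)$ has no atoms, there are Borel functions $e_n : \Gamma \to \{0,1\}$ which are independent and uniformly distributed under it. Conditioning on $X_I$ shows that
\begin{equation}
\label{eq:Coins}
	\int_F e_n(x_I) g(x) \, P(\d x) \ \to \ \frac{1}{2} \int_F g \, \d P
	\quad\text{for all bounded Borel} \ g .
\end{equation}

\begin{proof}[\bf Proof of Theorem~\ref{Thm:Closed}]
Under (A), the set consists of all TP2 distributions with first marginal $P$. It is closed by \eqref{eq:Stable} and Lemma~\ref{Lem:Basic}~(a).

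If (A) fails, we use a form of Simpson's paradox. Take $F$, $j$ and $c$ as in \eqref{eq:Essential}, and let $\chi(x) := 1_{[x_j > c]}$. Put $M_n(x) := \delta_2$ if $e_n(x_I) = 1$, and $M_n(x) := \delta_{\chi(x)}$ otherwise. These maps are isotonic on $F$. Lemma~\ref{Lem:Free} with $[a,b] = [0,2]$ turns them into distributions $R_n$ with isotonic kernels. By \eqref{eq:Coins}, $R_n$ converges to a distribution whose kernel equals $(\delta_{\chi(x)} + \delta_2)/2$ almost everywhere on $F$. But $(\delta_0 + \delta_2)/2 \lelr (\delta_1 + \delta_2)/2$ is false, as $B_1 = \{1\}$ and $B_2 = \{2\}$ show. By \eqref{eq:Essential}, the limit has no isotonic kernel.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{Thm:Convergence}]
Fix $f$ in the countable family $\mathcal{F}$ from the proof of Lemma~\ref{Lem:Basic}. Put $g_n(x) := \int f \, \d K_n(x)$ and $g(x) := \int f \, \d K(x)$, so that $g_n$ is isotonic. For rational $t$ and almost every $x$ with $g(x) > t$, the set $A := \{g > t\} \cap \dn x$ has positive probability by Lemma~\ref{Lem:Approach}~(a).

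In case (a), \eqref{eq:Stable} gives
\[
	g_n(x) P(A) \ \ge \ \int_A g_n \, \d P \ \to \ \int_A g \, \d P \ > \ t P(A) .
\]
In case (b), $A$ is contained up to a null set in the open set $V := \{w : w_i < x_i \ \text{for all} \ i\}$. Approximating $1_A$ in $L^1(P)$, we find a continuous $u \ge 0$ with compact support in $V$ and $\int u (g - t) \, \d P > 0$. If $x^n \to x$, this support is eventually below $x^n$, and then
\[
	g_n(x^n) \int u \, \d P_n \ \ge \ \int u g_n \, \d P_n
	\ \to \ \int u g \, \d P \ > \ t \int u \, \d P .
\]
Thus, outside one null set, the lower limit of $g_n(x)$ or $g_n(x^n)$, respectively, is at least $g(x)$ for all $f \in \mathcal{F}$. The upper limit is treated symmetrically. This proves (a) and (b).

If $F$ is a sheet, apply Lemma~\ref{Lem:Free} with $[a,b] = [\mathbf{0},\mathbf{1}]$ and $M_n(x) = \delta_{e_n(x_I) \mathbf{1}}$. By \eqref{eq:Coins}, the resulting distributions converge, and the limiting kernel equals $(\delta_{\mathbf{0}} + \delta_{\mathbf{1}})/2$ almost everywhere on $F$. This measure is not a limit of point masses.
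\end{proof}

\end{document}
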